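\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Non-Abelian magnetic bootstrap at the physical Higgs mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $W$ vortex lattice of the magnetic bootstrap exists in the
classical electroweak theory for every Higgs mass $m_H\geq m_Z$ and every mean
field between $m_W^2/e$ and $m_H^2/e$. It minimizes the energy among all fields
with the same periodicity and flux. Outside this interval the ground state is
homogeneous. For the measured masses, explicit bounds fix the string tension to
$1.2$ parts in $10^4$ and the condensation energy to better than one per cent
throughout the interval. The lattice requires a hypermagnetic seed, whose
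electromagnetic part is amplified by $1/\cos^2\theta$.
\end{abstract}

\vskip0.5cm

The electroweak transition has long been considered a possible origin of cosmic
magnetic fields \cite{vach}. Olesen \cite{boot} proposed a bootstrap in which a
magnetic field and a condensate of $W$'s sustain each other in the vortex
lattice of Ambj\o rn and Olesen \cite{ao}. His solution and its string tension
are restricted to the Bogomol'nyi limit $m_H=m_Z$, as are the existence theorems
of Ref. \cite{sy}. For a heavier Higgs particle a heuristic argument places the
condensate between the fields $m_W^2/e$ and $m_H^2/e$ \cite{review}. There are
expansions near the lower end \cite{mt,torn} and the upper end \cite{vd} of this
interval, and there is numerical evidence inside it \cite{ho,cgm}. The strongest
theorem known to us is due to Gardner and Sigal \cite{gs}, who construct the
lattice for $m_H>m_Z$ by bifurcation, for fields sufficiently close to
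$m_W^2/e$. They list stability and existence far from this threshold as open
problems. In this note we obtain energy minimizing lattices on the whole
interval, and we bound their energy from both sides without expanding around
either end.

We consider the classical bosonic theory, with static fields depending on $x_1$
and $x_2$. Let
\begin{equation}
D_j=\partial_j-i\A_j,\qquad \A_j=\tfrac12(gA_j^a\sigma_a+g'Y_j),\qquad
F=i[D_1,D_2]=\tfrac12(y+f_a\sigma_a),
\end{equation}
so that $y=g'Y_{12}$ and $f_a=gF^a_{12}$. With $\rho=\Phi^\dagger\Phi$ for the
Higgs doublet, the mean energy density is
\begin{equation}
\E=\Big\langle \frac{|f|^2}{2g^2}+\frac{y^2}{2g'^2}+|D_j\Phi|^2
+\lambda(\rho-\phi_0^2)^2\Big\rangle .
\label{energy}
\end{equation}
As in \cite{boot}, the temperature enters only through $\phi_0=\phi_0(T)$, which
is positive below $T_c$. We have $e=g\sin\theta=g'\cos\theta$ and
\begin{equation}
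m_W^2=\tfrac12g^2\phi_0^2=m_Z^2\cos^2\theta,\qquad m_H^2=4\lambda\phi_0^2,\qquad
\kappa\equiv m_H^2/m_W^2=8\lambda/g^2 .
\end{equation}
The Bogomol'nyi limit is $\lambda=\lambda_c\equiv(g^2+g'^2)/8$.

The fields are periodic on a lattice $\Lambda$ up to gauge transformations,
meaning that they live on a U(2) bundle over the torus $\mathbb R^2/\Lambda$.
Brackets denote the average over a cell, and $\Var h=\av{h^2}-\av h^2$. The flux
of $y$ is quantized,
\begin{equation}
b\equiv\av y=2\pi N/({\rm cell~area}),\qquad N=0,1,2,\dots ,
\label{flux}
\end{equation}
where we have chosen the orientation so that $b\geq0$. There are two homogeneous
solutions. The broken one has $\Phi=(\phi_0,0)$ and $F={\rm diag}(0,b)$, which
is an ordinary magnetic field $b/e$. The symmetric one has $\Phi=0$, $f=0$ and
$y=b$. Their energies are
\begin{equation}
\E_{\rm br}=\frac{b^2}{2e^2}=\frac{b^2}{2g^2}+\frac{b^2}{2g'^2},\qquad
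\E_{\rm sym}=\frac{b^2}{2g'^2}+\lambda\phi_0^4 .
\end{equation}
The ground state energy $\E_0(b)$ is the infimum of (\ref{energy}) over all
fields, all lattices and all $N$ with the given $b$.\footnote{Allowing a
periodic dependence on $x_3$ and a component $\A_3$ does not lower any of the
minima below. The additional terms in the energy are non-negative, and each plane
$x_3={\rm const}$ carries the same flux.} Arbitrarily large cells with irregular
vortex arrangements are thus included.

To state the main result, let $m_H\geq m_Z$ and $m_W^2<b<m_H^2$. We define three
numbers between 0 and 1,
\begin{equation}
s=\frac{m_H^2-b}{(\kappa-1)b},\qquad
t=1-s=\frac{\kappa(b-m_W^2)}{(\kappa-1)b},\qquad \tau=\frac{3t}{4-t},
\label{st}
\end{equation}
and the energy
\begin{equation}
\E_*=\E_{\rm sym}-(\kappa-1)\frac{s^2b^2}{2g^2}
=\E_{\rm br}-\frac{\kappa-1}{\kappa}\,\frac{t^2b^2}{2g^2}.
\label{star}
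\end{equation}
{\it For every lattice with cell area $2\pi/b$, the energy in the sector $N=1$
attains its minimum at a smooth solution of the field equations. This solution
has lower energy than both homogeneous ones, and it has a non-zero $W$ condensate
which vanishes somewhere in each cell. For the hexagonal lattice its energy
$\E_{\rm hex}$ satisfies}
\begin{equation}
\E_*\leq\E_0\leq\E_{\rm hex}\leq
\E_*+\epsilon\,(\kappa-1)\frac{(s\tau b)^2}{2g^2},\qquad
\epsilon=0.00424+\frac{0.00263}{\kappa-1}.
\label{main}
\end{equation}
{\it Outside the interval, $\E_0=\E_{\rm br}$ for $b\leq m_W^2$ and
$\E_0=\E_{\rm sym}$ for $b\geq m_H^2$.}

We begin with the lower bound. Put $D_+=D_1+iD_2$ and
$J_a=\Phi^\dagger\sigma_a\Phi$, so that $|J|=\rho$. Since
$D_+^\dagger D_+=-D_j^2-F$, a partial integration gives
\begin{equation}
\av{|D_j\Phi|^2}=\av{|D_+\Phi|^2}+\tfrac12\av{f_aJ_a+y\rho}.
\end{equation}
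We complete the squares in $f$ and $y$, and split the mean squares of
$y+g'^2\rho/2$ and of $\rho$ into squared mean and variance. With $r=\av\rho$
and $M_a=f_a+g^2J_a/2$ this gives the identity
\begin{equation}
\E=Q(r)+\av{|D_+\Phi|^2}+\frac{\av{|M|^2}}{2g^2}
+\frac{\Var(y+g'^2\rho/2)}{2g'^2}+(\lambda-\lambda_c)\Var\rho ,
\label{identity}
\end{equation}
where
\begin{equation}
Q(r)=\E_{\rm sym}+\frac{b-m_H^2}{2}\,r+\Big(\lambda-\frac{g^2}{8}\Big)r^2
=\E_*+\frac{\kappa-1}{2g^2}\Big(\frac{g^2r}{2}-sb\Big)^2 .
\label{Q}
\end{equation}
The squares are those of Ambj\o rn and Olesen \cite{ao}, which Van Doorsselaere
\cite{vd} used for general $m_H$ near the upper critical field. In the form
(\ref{identity}) they require neither an ansatz for $W$ nor a small Higgs field.
For $m_H\geq m_Z$ all terms after $Q(r)$ are non-negative, and hence
$\E\geq\E_*$. This inequality holds for every $b>0$, if (\ref{st}) and
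(\ref{star}) are read as algebraic definitions.

For $b\geq m_H^2$ the first form of $Q$ gives $\E\geq\E_{\rm sym}$, with equality
only if $\Phi=0$, $f=0$ and $y=b$. For weak fields we compare with the
Bogomol'nyi limit, a device familiar from Ginzburg-Landau theory. Take
$0<u\leq\min(1,m_H/m_Z)$. The gauge field energy, together with the part
$u|D_j\Phi|^2+u^2\lambda_c(\rho-\phi_0^2)^2$ of the Higgs energy, is the energy
of the field $\sqrt u\,\Phi$ in the theory with parameters $\lambda_c$ and
$u\phi_0^2$. In that theory $(\kappa-1)/\kappa=\sin^2\theta$, so the bound just
proved yields
\begin{equation}
\E\geq\frac{b^2-(b-um_W^2)^2}{2e^2}+(1-u)\av{|D_j\Phi|^2}
+(\lambda-u^2\lambda_c)\av{(\rho-\phi_0^2)^2}.
\label{weak}
\end{equation}
For $m_H\geq m_Z$ and $0<b\leq m_W^2$ we choose $u=b/m_W^2$ and obtain
$\E\geq\E_{\rm br}$. The case $b=0$ is trivial. Thus the homogeneous field,
whose linear stability below the threshold is proved in \cite{gs}, is the
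absolute minimum there. This establishes the statements outside the interval.

For the upper bound we need trial fields. Let $\Lambda$ have cell area $2\pi/b$,
let $\Lambda^*$ be the reciprocal lattice, and let $a_j$ be an Abelian potential
with constant curl $b$. Abrikosov's lowest Landau level function $\Theta$ solves
$(\partial_1+i\partial_2-ia_1+a_2)\Theta=0$ with one flux quantum per cell. With
a suitable origin and normalization it obeys (see \cite{torn}, Eq. (37))
\begin{equation}
|\Theta|^2=\sum_{k\in\Lambda^*}\eta_k\,e^{-k^2/4b}e^{ik\cdot x},\qquad
\eta_k=\begin{cases}+1,&k\in2\Lambda^*,\\-1,&{\rm otherwise.}\end{cases}
\label{theta}
\end{equation}
Let $p$ be a smooth positive periodic function with $\av p=1$, and let $r>0$ and
$\alpha\geq0$. We take
\begin{equation}
\Phi=\begin{pmatrix}\sqrt{rp}\\0\end{pmatrix},\quad
\A_j=\begin{pmatrix}z_j&\bar V_j\\V_j&a_j-z_j\end{pmatrix},\quad
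z_j=\tfrac12\varepsilon_{jl}\partial_l\ln p,\quad
V_1=-iV_2=\frac{\sqrt{\alpha b}}{2}\,\frac{\Theta}{p},
\label{trial}
\end{equation}
where $V_j=gW_j/\sqrt2$. Then $D_+\Phi=0$ and $y={\rm Tr}\,F=b$. The
off-diagonal field strength vanishes,
\begin{equation}
(F)_{21}=i\big[\partial_1+i\partial_2-ia_1+a_2
+(\partial_1+i\partial_2)\ln p\big]V_1=0,
\end{equation}
and the diagonal elements give $f_3=-b-\Delta\ln p+4|V_1|^2$, with
$\Delta=\partial_1^2+\partial_2^2$. Eq. (\ref{identity}) therefore becomes
\begin{equation}
\E=Q(r)+\Big(\lambda-\frac{g^2}{8}\Big)r^2\Var p+\frac{\av{R^2}}{2g^2},\qquad
R=b+\Delta\ln p-\alpha b\frac{|\Theta|^2}{p^2}-\frac{g^2r}{2}\,p .
\label{trialenergy}
\end{equation}

We shall construct $p$ from the periodic sum of Gaussians
\begin{equation}
P(x)=\sum_{w\in\Lambda}e^{-b|x-w|^2/2}=\sum_{k\in\Lambda^*}e^{-k^2/2b}e^{ik\cdot x}.
\end{equation}
There is a constant $K>0$ such that\footnote{For $p=P$ and $\alpha=K$, Eq.
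(\ref{liouville}) says that the SU(2) part of (\ref{trial}) has zero field
strength. Lattices of this kind were found in terms of elliptic functions in
\cite{zero,vd}.}
\begin{equation}
bP^2+P\Delta P-|\nabla P|^2=Kb\,|\Theta|^2 .
\label{liouville}
\end{equation}
To prove this, multiply out the Fourier series and let $l$ be the difference of
the two wave vectors. The coefficient of $e^{ik\cdot x}$ on the left is
$b\,e^{-k^2/4b}K(k)$, where
\begin{equation}
K(k)=\sum_{l\in k+2\Lambda^*}h(l),\qquad h(l)=\Big(1-\frac{l^2}{2b}\Big)e^{-l^2/4b}.
\end{equation}
A Gaussian integration gives $\int d^2l\,h(l)e^{il\wedge k/2b}=-4\pi b\,h(k)$,
with $l\wedge k=l_1k_2-l_2k_1$. The cell of $\Lambda^*$ has area $2\pi b$, so by
Poisson summation
\begin{equation}
K(k)=-\tfrac12\sum_{l\in\Lambda^*}(-1)^{k\wedge l/2\pi b}\,h(l).
\end{equation}
If $k\notin2\Lambda^*$, the sign is positive for $l$ in the classes of $0$ and
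$k$ modulo $2\Lambda^*$, and negative in the other two classes. Adding the
equations for $0$ and $k$ gives $K(0)+K(k)=-K(0)-K(k)$. Hence $K(k)=\eta_kK(0)$,
which is (\ref{liouville}) with $K=K(0)$. Dividing (\ref{liouville}) by $P^2$
and averaging gives $K\av{|\Theta|^2/P^2}=1$, so $K>0$.

We can now prove the existence of the lattice. For $p=1$ and $r=\phi_0^2$, the
energy (\ref{trialenergy}) equals $\E_{\rm br}$ at $\alpha=0$, and its derivative
with respect to $\alpha$ is there $-b(b-m_W^2)/g^2<0$. For $p=P$ and $\alpha=K$
we have $R=-g^2rP/2$, and the energy is $\E_{\rm sym}-(m_H^2-b)r/2+O(r^2)$.
Therefore, for every shape of the cell,
\begin{equation}
\inf\E<\min(\E_{\rm br},\E_{\rm sym})\qquad{\rm if}\quad m_W^2<b<m_H^2 .
\label{below}
\end{equation}
Along a minimizing sequence, $F$ and $D_j\Phi$ are bounded in $L^2$ and $\Phi$
is bounded in $L^4$. We use Uhlenbeck's theorem \cite{uhl}: on a compact manifold
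of dimension less than four, a sequence of connections with compact gauge group
and curvature bounded in $L^2$ has a subsequence which, after gauge
transformations, converges weakly in the Sobolev space $H^1$ on the same bundle.
In two dimensions $H^1$ is compactly embedded in $L^4$. It follows that $\Phi$
is also bounded in $H^1$, and along a further subsequence all fields converge
weakly in $H^1$ and strongly in $L^4$. Then $F$ and $D_j\Phi$ converge weakly in
$L^2$ and the potential energy converges, so the limit is a minimizer.

In a local Coulomb gauge \cite{uhl} the field equations express $\Delta\A_j$ and
$\Delta\Phi$ as a cubic polynomial in the fields plus products of a field and a
first derivative. These terms lie in $L^\nu$ for every $\nu<2$, and repeated use
of elliptic regularity shows that the minimizer is smooth. Smooth solutions of
analytic elliptic systems are real analytic \cite{morrey}. The transformations
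between the local gauges are then analytic too, since they solve first order
equations with analytic coefficients.

It remains to show that $W$'s are present. We use
\begin{equation}
\omega_j=\det(\Phi,D_j\Phi),
\end{equation}
which equals $-ig\rho W_j/\sqrt2$ in the unitary gauge. Its modulus is gauge
invariant, and it is defined even where $\Phi=0$. By (\ref{below}), $\Phi$ is
non-zero at some point $x_0$. Suppose that $\omega_1=\omega_2=0$ identically.
Then the orthogonal projector on $\Phi$ is covariantly constant near $x_0$. In
the radial gauge centred at $x_0$ it is a constant matrix $\Pi$, and the fields
are analytic in the whole plane. The relations $[\A_j,\Pi]=0$ and
$\Pi\Phi=\Phi$ therefore hold everywhere. Since $\Phi\neq0$ on a dense set, $\Pi$
respects the periodicity, and the gauge field splits into two Abelian fields
with integer flux numbers $n$ and $1-n$. Up to a sign, $|f|$ is the difference
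of their field strengths, so
\begin{equation}
\av{|f|^2}\geq(2n-1)^2b^2\geq b^2 .
\end{equation}
This gives $\E\geq\E_{\rm br}$, contrary to (\ref{below}). Hence the condensate
is non-zero. Each $\omega_j$ transforms with the determinant of the gauge
transformation, so it is a section of a line bundle of degree one. It must
therefore vanish in each cell, and the net vortex number per cell is one. As a
minimizer, the solution is energetically stable against all perturbations with
the periodicity of $\Lambda$, which is the notion of stability used in \cite{gs}.

Next we prove the last inequality in (\ref{main}). With $\delta=P-1$ we choose
\begin{equation}
p=1+\tau\delta,\qquad g^2r/2=sb,\qquad \alpha=\tau^2K+t-\tau^2 .
\end{equation}
Here $\alpha>0$ because $\tau\leq t$, and $Q(r)=\E_*$. From (\ref{liouville}),
\begin{equation}
p^2\Big(1+\frac{\Delta\ln p}{b}\Big)=1-\tau^2
+\tau(1-\tau)\Big(2\delta+\frac{\Delta\delta}{b}\Big)+\tau^2K|\Theta|^2 .
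\end{equation}
The definition of $\tau$ implies $1-\tau=s(1+\tau/3)$ and
$t-\tau^2=s\tau(4+\tau)/3$. Subtracting $\alpha|\Theta|^2+sp^3$ we thus find the
exact expression
\begin{gather}
R=\frac{s\tau b}{p^2}\,\big(L-3\tau\delta^2-\tau^2\delta^3\big),\label{R}\\
L=\frac{4+\tau}{3}\big(1-|\Theta|^2\big)
+\Big(1+\frac\tau3\Big)\Big(2\delta+\frac{\Delta\delta}{b}\Big)-3\delta .
\end{gather}

On the hexagonal lattice $k^2=4\pi bn/\sqrt3$, where $n=j^2+jl+l^2$ with integer
$j$ and $l$. The shells $n=1,3,4$ contain six vectors each. All further shells
have $n\geq7$ and contain at most $6n$ vectors. Let
$q=e^{-\pi/\sqrt3}\approx0.163034$, so that $q^2\approx0.026580$. The function
$L$ has zero mean, and its Fourier coefficients on the shell $n$ are
\begin{equation}
L_n=-\eta_k\,\frac{4+\tau}{3}\,q^n
-\Big[\Big(1+\frac\tau3\Big)\Big(\frac{4\pi n}{\sqrt3}-2\Big)+3\Big]q^{2n}.
\end{equation}
They are linear in $\tau$, so it is enough to evaluate them at the end points:
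\begin{equation}
\begin{array}{c|rr|c}
n&\tau=0&\tau=1&{\rm bound~on~}|L_n|\\ \hline
1&-0.00204&0.00574&0.0058\\
3&0.00535&0.00667&0.0067\\
4&-0.00096&-0.00120&0.0012
\end{array}
\end{equation}
The relation between $\tau$ and $t$ was chosen to produce the near cancellation
in the first shell. For $n\geq7$ we have $|L_n|\leq2q^n$, and these shells
contribute less than $10^{-8}$ to $\av{L^2}$. Parseval's formula gives
$\av{L^2}^{1/2}<0.022$.

For the remaining terms in (\ref{R}) we write $\delta=q^2S+\delta'$, where $S$
is the sum of the six plane waves of the first shell. Summing the other shells
gives $|\delta'|<0.00012$. If $k$ and $k'$ are adjacent vectors of the first
shell, then $S=|1+e^{ik\cdot x}+e^{ik'\cdot x}|^2-3$, so $-3\leq S\leq6$. Also
$\av{S^4}=90$, the number of closed walks of four steps on the triangular
lattice. Consequently
\begin{equation}
-0.08<\delta<0.16,\qquad \av{\delta^2}<0.00424,\qquad
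\av{\delta^4}^{1/2}\leq\big(90^{1/4}q^2+0.00012\big)^2<0.00673,
\end{equation}
where we used $\av{\delta^2}=6q^4+\av{\delta'^2}$. Since $p>0.92$ it follows
that, for all $\tau$,
\begin{equation}
\av{R^2}\leq\Big(\frac{0.022+3.16\times0.00673}{0.92^2}\Big)^2(s\tau b)^2
\leq0.00263\,(s\tau b)^2 .
\end{equation}
The variance term in (\ref{trialenergy}) equals
$(\kappa-1)(s\tau b)^2\av{\delta^2}/2g^2$. Adding the two contributions
completes the proof of (\ref{main}).

We now insert $m_W=80.4$, $m_Z=91.2$ and $m_H=125.2$ GeV. Only the ratios matter,
and in this model they do not depend on $T$. We have $\kappa\approx2.425$,
$\sin^2\theta\approx0.223$ and $\epsilon<0.0061$. Let $X$ be the last term in
(\ref{main}). Since $s\tau/t=3s/(3+s)\leq3/4$,
\begin{equation}
\frac{X}{\E_{\rm sym}-\E_*}=\epsilon\tau^2<0.0061,\qquad
\frac{X}{\E_{\rm br}-\E_*}\leq\frac{9\kappa\epsilon}{16}<0.0084 .
\end{equation}
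Thus (\ref{star}) gives the condensation energy
$\min(\E_{\rm br},\E_{\rm sym})-\E_0$ to better than one per cent, uniformly up
to both ends of the interval. Furthermore
$s\tau=3\tau(1-\tau)/(3+\tau)\leq21-12\sqrt3<0.2154$ and $\E_*\geq b^2/2g'^2$,
so that
\begin{equation}
X/\E_*\leq0.2154^2\,\epsilon\,(\kappa-1)\tan^2\theta<1.2\times10^{-4}.
\end{equation}

The string tension is the energy per unit length of one cell,
$\sigma=2\pi\E_{\rm hex}/b$. Following \cite{boot} we write the area as
$c/m_W^2$, where now $2\pi/\kappa<c<2\pi$. We obtain
$\sigma_*\leq\sigma\leq1.00012\,\sigma_*$, with
\begin{equation}
\sigma_*(T)=\frac{m_W(T)^2}{e^2}\left[2\pi-\frac c2
+\cos^2\theta\,\frac{m_H^2-m_Z^2}{m_H^2-m_W^2}\,\frac{(2\pi-c)^2}{2c}\right].
\label{tension}
\end{equation}
The first two terms are Olesen's result. The third vanishes in the Bogomol'nyi
limit, and for the measured masses it raises the tension by up to 33 per cent.

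The identity (\ref{identity}) also controls the fields. Any configuration with
$\E\leq\E_{\rm hex}$, whatever its cell, must satisfy
\begin{equation}
(\kappa-1)d^2+\av{|M|^2}\leq\epsilon\,(\kappa-1)(s\tau b)^2,\qquad
d=g^2r/2-sb .
\label{rigid}
\end{equation}
Put $\xi=sb/m_W^2$. Then $|r/\phi_0^2-\xi|\leq\sqrt\epsilon\,\tau\xi$, and
\begin{equation}
\tau\xi=\frac{3\kappa\,\xi(1-\xi)}{4\xi+3\kappa(1-\xi)}
\leq\frac{3\kappa}{(2+\sqrt{3\kappa})^2}<0.33 .
\end{equation}
Therefore
\begin{equation}
\left|\frac{\av{\Phi^\dagger\Phi}}{\phi_0^2}-\frac{m_H^2-b}{m_H^2-m_W^2}\right|<0.026 .
\label{higgs}
\end{equation}
This linear law was suggested in \cite{review} by dropping the gradient terms
and the $Z$ field, and it was used to fit the lattice data in \cite{cgm}. Eq.
(\ref{higgs}) proves it in the classical theory, with an explicit error.

For the magnetic field we use Nambu's gauge invariant definition \cite{nambu},
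which in our notation is $eB=y\cos^2\theta-\hat n_af_a\sin^2\theta$ with
$\hat n=J/\rho$.\footnote{Where $\Phi=0$ any unit vector $\hat n$ may be taken.
The Abelian field $f_{12}$ of \cite{boot} differs from $B$ by a term quadratic
in $W$. If $\Phi$ has no zeros, the mean of $f_{12}$ is exactly $b/e$.} Its mean
is given by $e\av B=b\cos^2\theta+(sb+d-\av{\hat n_aM_a})\sin^2\theta$. By
(\ref{rigid}) and the Cauchy-Schwarz inequality,
$|d-\av{\hat n_aM_a}|\leq\sqrt{\kappa\epsilon}\,s\tau b$. Hence
\begin{equation}
\left|\frac{e\av B}{b}-\cos^2\theta-s\sin^2\theta\right|
\leq\sqrt{\kappa\epsilon}\,s\tau\sin^2\theta<0.006 .
\label{gain}
\end{equation}

So far the Higgs particle has been at least as heavy as the $Z$. This
restriction is sharp, because for $m_H\leq m_Z$ the ground state energy can be
found exactly. Put $b_2=m_Hm_Z$ and $b_1=b_2\cos^2\theta$. Then
\begin{equation}
\E_0=\begin{cases}\E_{\rm br},&b\leq b_1,\\
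b_1(2b-b_1)/2e^2,&b_1\leq b\leq b_2,\\
\E_{\rm sym},&b\geq b_2 .\end{cases}
\label{light}
\end{equation}
The middle line is the common tangent of the two others. It describes the mixed
phase of the tree level diagram in \cite{kaj}, and our point is that no
configuration does better. Indeed, the first two lower bounds are (\ref{weak})
with $u=b/m_W^2$ and $u=m_H/m_Z$, respectively. For the latter value of $u$ the
comparison theory has squared Higgs mass $b_2$ and the same $\E_{\rm sym}$, which
gives the third.

To approach the middle line, write $b=(1-v)b_1+vb_2$ and take $\A_1=0$,
$\A_2={\rm diag}(z(x_1),a(x_1))$. We alternate slabs of width $(1-v)\ell$, where
$(z',a')=(0,b_1)$, with slabs of width $v\ell$, where
$(z',a')=(\zeta,b_2-\zeta)$. In the second kind $\Phi=0$. In the first kind
$\Phi=(\phi_0e^{izx_2},0)$, cut off to zero within a fixed distance of the walls.
If $v\zeta/b$ is rational, a period in $x_2$ can be chosen which quantizes both
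fluxes. The walls contribute $O(1/\ell)$ to $\E$, so the energy tends to the
common tangent as $\ell\to\infty$ and $\zeta\to b_2/2$. This proves
(\ref{light}).

If $m_H<m_Z$ and $b_1<b<b_2$, no periodic field attains this energy. By
(\ref{weak}) it would have $D_j\Phi=0$. Then either $\Phi=0$ and
$\E\geq\E_{\rm sym}$, or $F\Phi=0$ forces $|f|=|y|$ and $\E\geq\E_{\rm br}$.
Both values lie strictly above the tangent.

We finish with some remarks on the cosmological meaning of these results. The
quantity $b$ measures a hypermagnetic flux, which is conserved. If $b=0$ the
ground state has no magnetic field at any temperature. If $b>0$ the energy is at
least $b^2/2g'^2$, also above $T_c$. We therefore disagree with the statement in
\cite{boot} that the electroweak lattice becomes degenerate with the perturbative
vacuum above $T_c$. Only its SU(2) field strength disappears there, and the flux
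has to be supplied by a seed $B_Y=b/g'$.

Given any such seed, the ground state passes through the inhomogeneous phase as
$\phi_0(T)$ grows from zero, provided $b<m_H(0)^2$. For example, if
$\phi_0(T)^2=\phi_0(0)^2(1-T^2/T_c^2)$, this phase occupies exactly the range
\begin{equation}
1-\frac{g'B_Y}{m_W(0)^2}<\frac{T^2}{T_c^2}<1-\frac{g'B_Y}{m_H(0)^2}.
\end{equation}
Across the full range $s$ increases from 0 to 1, and the mean magnetic field
goes from $B_Y\cos\theta$ to $B_Y/\cos\theta$. The end values follow from flux
conservation and are well known (see e.g. \cite{cgm}), while Eq. (\ref{gain})
gives the field at all temperatures in between. The total gain is
$1/\cos^2\theta\approx1.29$.

All of this concerns the classical energy (\ref{energy}), and fluctuations can
change the picture. Simulations find crossovers and a disordered vortex phase at
zero temperature \cite{cgm}, and no vortex lattice was seen in the thermal
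simulations of \cite{kaj}. Within the classical theory we have not shown that
the hexagonal lattice is exactly optimal, or that it is stable against
perturbations of longer period. The bound (\ref{main}) shows that, for the
measured masses, any such rearrangement could gain less than one per cent of the
condensation energy.

\vskip0.5cm

To conclude, the vortex lattice of the magnetic bootstrap survives at the
physical Higgs mass. It exists as an energy minimizer for all
$m_W^2<g'B_Y<m_H^2$, and this is precisely the range in which the homogeneous
states fail to be ground states. Its string tension, Higgs condensate and mean
magnetic field are given by Eqs. (\ref{tension}), (\ref{higgs}) and
(\ref{gain}), with errors bounded over the whole range.

\end{document}
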